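# Consistent quasi-diagonal estimation of Lyapunov spectra for spatio-temporal systems from a finite window

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an estimator of the entire Lyapunov spectrum of a lattice system from a multivariate time series recorded in a window, and prove that it converges. The existing quasi-diagonal method fits the Jacobian row by row and cuts it down to a square matrix. We show that this can give a wrong spectrum at every window size, even with exact Jacobians. Our estimator keeps the columns that couple the window to its surroundings and passes them through a Riccati recursion. On the infinite lattice it is strongly consistent for smooth local rules with summable coupling, given only ergodicity and an identifiability condition. For finite lattices we prove an error bound whose constants do not depend on the size. For coupled maps with exponentially decaying coupling we also give conditions under which the Jacobian is recovered at a polynomial rate, however many diagonals are fitted.

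## I. Introduction

Lyapunov exponents provide the usual route to the entropy and dimension of a chaotic system. For an extended system the whole Lyapunov spectrum (LS) is needed. In an experiment it must be obtained from a small part of the system, without knowing the equations, and the high dimension rules out direct delay reconstruction.

Bünner and Hegger [2] used the locality of the coupling to fit each row of the Jacobian in a low-dimensional space. Ørstavik, Carretero-González and Stark [3] found that removing the outer layers of a fitted Jacobian improves the estimates. The two ideas were combined in Ref. [1], here called COS00. Its quasi-diagonal method fits $2q+1$ diagonals, truncates the result to a square matrix and rescales the exponents of that matrix as in Ref. [4]. The evidence is numerical. For exponentially decaying coupling the estimates improve up to $q=4$ and then deteriorate.

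Later methods learn a surrogate model and compute its exponents [5–7]. They perform well on benchmarks, and some theory exists for systems of fixed finite dimension [8,9]. Closer to our setting, Olbrich, Hegger and Kantz [10] bound the entropy density by local conditional entropies, and Cipriani and Politi [11] study finite-time spectra of open windows with known dynamics. We know of no estimator of the entire LS from windowed data that has been proved consistent.

The aim of this paper is to supply one. We improve on COS00 in four respects.

1. **Consistency.** Our estimator converges almost surely to the LS of the infinite lattice, in whatever way the window, the record length and $q$ grow (Theorem 6). No hyperbolicity, mixing or reflection symmetry is assumed. Truncation fails under the same hypotheses.
2. **Error control.** We prove a finite-sample bound with constants independent of the lattice size (Theorem 3). For finite-range coupling, every fixed window gives an asymptotic upper bound on the entropy density.
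3. **Boundary effects.** Given a spectral gap and finite range, the error due to the window can be made exponentially small (Proposition 4).
4. **Many diagonals.** For the coupled maps of COS00, under two statistical assumptions, the error in the Jacobian falls as a power of the record length, uniformly in $q$ (Theorem 7).

Several ingredients are known. Deninger [12] expressed the sum of the positive exponents as a Fuglede–Kadison determinant, and infinite-dimensional limit theorems of the kind we need appear in Refs. [13,14]. Regularised space-time operators were recently used for random neural networks [15,16], and Riccati recursions for closed systems with known dynamics [17]. Approximating such determinants by compressions goes back to Szegő; see Ref. [18]. Our fits follow set-membership estimation [19], optimal numerical differentiation [20] and additive regression [21]. What is new is the open-window estimator and its convergence theory. All results are analytical.

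The paper is organised as follows. Sections II and III introduce the systems and their spectra. Section IV shows how truncation fails, and section V replaces it. Section VI fits the Jacobian and proves consistency. Section VII treats exponentially decaying coupling, and section VIII discusses what remains open.

## II. Spatially extended systems

The sites form a ring $\Gamma=\mathbb Z_N$ or the line $\Gamma=\mathbb Z$, for which we write $N=\infty$. The variables $x_i^n\in[0,1]$ evolve by

$$x_i^{n+1}=F(\sigma^i x^n),\qquad (\sigma^i x)_k=x_{i+k}. \tag{1}$$

The rule $F$ is unknown. The prototype is the coupled map lattice (CML)

$$F(x)=\sum_k\varepsilon_k f(x_k). \tag{2}$$

Fix an *envelope* $w_k=w_{-k}\ge0$, non-increasing in $|k|$, with $w_0=1$ and $W=\sum_{k\in\mathbb Z}w_k<\infty$. Put

$$t_q=\sum_{|k|>q}w_k,\qquad \rho(x,y)=\sum_k w_k(y_k-x_k)^2 .$$

The coupling has *range* $r$ if $w_k>0$ exactly for $|k|\le r$. We assume that, for some unknown $\kappa$,

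$$|\partial_kF|\le\kappa w_k,\qquad \Big|F(y)-F(x)-\sum_k\partial_kF(x)(y_k-x_k)\Big|\le\kappa\rho(x,y). \tag{3}$$

This holds for (2) if $f$ is $C^2$ and $\varepsilon_k=O(w_k)$. The envelope only has to bound the coupling. It need not match it.

Circle-valued variables are also allowed, except in section VII. A difference $y-x$ then means $\sin[2\pi(y-x)]/2\pi$, and $(y-x)^2$ means the squared distance.

We suppose that the field $(x_i^n)$, $n\in\mathbb Z$, is stationary and ergodic under the group of space-time translations. We write $\mathbb E$ for expectation and $\mu$ for the law of $x^0$. The Jacobians $J(n)_{ij}=\partial x_i^n/\partial x_j^{n-1}$ satisfy

$$|J(n)_{ij}|\le\kappa w_{i-j},\qquad \|J(n)\|\le K:=\kappa W .$$

The general results of sections III and V use only these bounds and the statistical assumption. A star denotes the adjoint. Constants $C$ may depend on $w$, $\kappa$ and the spectral parameter $s$ below, but never on $N$, the window or the record length.

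## III. Lyapunov spectra for extended dynamical systems

Let $P(m)=J(m)\cdots J(1)$. The distribution per site of the $m$-step exponents is the probability measure $\nu_m$ on $[-\infty,\log K]$ defined by

$$\int g\,d\nu_m=\mathbb E\Big[g\Big(\tfrac1{2m}\log P(m)P(m)^*\Big)\Big]_{00}.$$

The LS is the weak limit $\nu=\lim_m\nu_m$, which exists by Proposition 2. For finite $N$ it is $N^{-1}\sum_i\delta_{\lambda_i}$, with $\lambda_i$ the usual exponents. For $N=\infty$ it is the thermodynamic spectrum in which the size tends to infinity before the time, as in Ref. [22].

We encode $\nu$ in the convex function

$$\Phi(s)=\int\max(\lambda,s)\,d\nu(\lambda),$$

whose right derivative is the distribution function of $\nu$. The entropy density (the sum of the positive exponents per site) and the Kaplan–Yorke dimension density are

$$h=\Phi(0),\qquad d=\min\Big\{1,\ \inf_{s<0}\frac{\Phi(s)-s}{|s|}\Big\}. \tag{4}$$

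The second formula holds because the leading fraction $\alpha$ of the exponents has sum $\inf_s[\Phi(s)-(1-\alpha)s]$ per site.

Throughout, $z=e^s$. The finite-time counterpart of $\Phi$ is

$$\Phi_m(s)=\frac1{2m}\mathbb E\big[\log\big(z^{2m}+P(m)P(m)^*\big)\big]_{00}.$$

It differs from $\int\max(\lambda,s)\,d\nu_m$ by at most $(\log2)/2m$.

We now treat space and time together. On $\ell^2(\Gamma\times\mathbb Z)$ define

$$(Uu)^n=J(n)u^{n-1},\qquad M=z-U,\qquad Q=MM^*+\eta^2,$$

where $\eta$ is a regulator. For a space-time point $v$ let $\psi_v=\frac12(\log Q)_{vv}$, and put $\Psi(s,\eta)=\mathbb E\psi_v$.

Let $\Lambda=\{1,\dots,L\}\times\{1,\dots,T\}$ with $L\le N$. Write $Q_\Lambda$ for the block of $Q$ on $\Lambda$, write $\bar\psi$ for the average of $\psi_v$ over $\Lambda$, and set

$$\Phi_\Lambda(s,\eta)=\frac1{2LT}\log\det Q_\Lambda .$$

**Lemma 1.** *Let $\eta>0$ and $\ell=\log(2+1/\eta)$. Then $0\le\Phi_\Lambda-\bar\psi\le B$, where*

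$$B=\frac{C\ell}{T}+\frac1L\sum_{j=0}^{L-1}\log\Big(1+\frac{Ct_j^2}{\eta^4}\Big). \tag{5}$$

*The second term may be omitted if $L=N$. At fixed $\eta$ it tends to zero as $L\to\infty$. It is at most $C\ell/L$ for finite range, and at most $C\ell^2/L$ for exponential decay.*

*Proof.* Let $V$ be the block of $Q$ with rows in $\Lambda$ and columns outside it. From $\log x=\int_0^\infty[(1+t)^{-1}-(x+t)^{-1}]\,dt$ we obtain

$$2LT(\Phi_\Lambda-\bar\psi)=\int_0^\infty\operatorname{tr}D_t\,dt,\qquad D_t=[(Q+t)^{-1}]_\Lambda-(Q_\Lambda+t)^{-1}.$$

Block inversion gives

$$D_t=(Q_\Lambda+t)^{-1}V\,[(Q+t)^{-1}]_{\Lambda^c}\,V^*(Q_\Lambda+t)^{-1}\ge0,$$

which proves the lower bound.

Put $y=\eta^2+t$ and let $\sigma_j$ be the singular values of $V$. The two expressions for $D_t$ bound its $j$-th eigenvalue by $\min(1/y,\sigma_j^2/y^3)$. The integral of this bound is $\sigma_j^2/2\eta^4$ if $\sigma_j\le\eta^2$, and $\frac12+\log(\sigma_j/\eta^2)$ otherwise. Both are at most $\frac12\log(1+4\sigma_j^2/\eta^4)$. Hadamard's inequality then gives

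$$2LT(\Phi_\Lambda-\bar\psi)\le\tfrac12\log\det(1+4VV^*/\eta^4)\le\tfrac12\sum_{v\in\Lambda}\log\big(1+4|V_v|^2/\eta^4\big),$$

where $|V_v|$ is the Euclidean norm of row $v$.

At times $1$ and $T$ we use $|V_v|\le(z+K)^2$, which gives the first term of (5). For the other rows, note that the off-diagonal entries of $Q$ at spatial offset $k$ are bounded by $\kappa^2(w*w)_k$ at equal times and by $z\kappa w_k$ at adjacent times. All others vanish. A site at distance $p$ from the complement of the window therefore has $|V_v|\le Ct_j$, with $j=\lfloor(p-1)/2\rfloor$. Each $j$ occurs for at most four sites, and (5) follows. The last assertions follow from $t_j\to0$ and direct summation. ∎

The next statement is a quantitative lattice form of the determinant formulae in Refs. [12,13].

**Proposition 2.** *The limit $\nu$ exists, and $\Phi(s)=\lim_m\Phi_m(s)$. The bias $b(s,\eta)=\Psi(s,\eta)-\Phi(s)$ decreases to zero as $\eta\downarrow0$. Moreover*

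$$b(s,\eta)\le\Phi_m(s)-\Phi(s)+\frac{\log2}{m}\qquad\text{if}\quad m\eta(z+K+\eta)^{m-1}\le z^m. \tag{6}$$

*If there is a gap at $s$, meaning $MM^*\ge\gamma^2>0$ almost surely, then $b(s,\eta)\le\eta^2/2\gamma^2$.*

*Proof.* We bound $\Psi$ from below and from above in terms of $\Phi_m$.

*Lower bound.* Take $T=m$. Let $A_n$ be the block of $J(n)$ on the sites $1,\dots,L$, and put $\Pi_k=A_k\cdots A_1$. Restrict the rows of $M$ in $\Lambda$ to the columns at those sites. This gives a matrix $[X_0\ X_1]$, where $X_0$ holds the columns at time $0$ and $X_1$ is triangular with diagonal $z$. The blocks of $X_1^{-1}X_0$ are $-z^{-k}\Pi_k$. Hence

$$\det Q_\Lambda\ge\det(X_0X_0^*+X_1X_1^*)=z^{2Lm}\det\Big(1+\sum_{k=1}^m z^{-2k}\Pi_k^*\Pi_k\Big)\ge\det(z^{2m}+\Pi_m\Pi_m^*).$$

For finite $N$ take $L=N$. For $N=\infty$ let $L\to\infty$. Then

$$L^{-1}\mathbb E\operatorname{tr}(\Pi_m\Pi_m^*)^j\to\mathbb E[(P(m)P(m)^*)^j]_{00}$$

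for every $j$. Indeed, both sides are sums over paths dominated by products of the $\kappa w_k$, and the fraction of translates of a fixed path that fit in the window tends to one. Polynomial approximation extends this limit to $\log(z^{2m}+\cdot)$. In both cases Lemma 1 yields

$$\Phi_m(s)\le\Psi(s,\eta)+C\ell/m. \tag{7}$$

*Upper bound.* The bounded random operators that are covariant under space-time translations form a finite von Neumann algebra, with trace $\tau(X)=\mathbb EX_{00}$. We use two standard facts about such algebras. A polar decomposition can be written with a unitary factor, and $\Delta(X)=\exp\frac12\tau\log XX^*$ is multiplicative on invertible elements [23].

Write $M=(MM^*)^{1/2}O$ with $O$ unitary, and set $\tilde M=Q^{1/2}O$. Then $\|\tilde M-M\|\le\eta$ and $\log\Delta(\tilde M)=\Psi$.

For $|\zeta|=1$, conjugation by $u^n\mapsto\zeta^nu^n$ is a trace-preserving automorphism $X\mapsto X_\zeta$, and $U_\zeta=\zeta U$. Take products over the $m$-th roots of unity in a fixed order:

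$$Y=\prod_\zeta M_\zeta=z^m-U^m,\qquad Z=\prod_\zeta\tilde M_\zeta .$$

We have $\log\Delta(Z)=m\Psi$. The condition in (6) gives $\|Z-Y\|\le z^m$, so that $ZZ^*\le2(YY^*+z^{2m})$.

If $\zeta^m=-1$, the mean of $YY^*$ and $Y_\zeta Y_\zeta^*$ is $z^{2m}+U^mU^{m*}$. Operator monotonicity and concavity of the logarithm now give

$$2m\Psi\le\log2+\tau\log(2z^{2m}+U^mU^{m*})\le2\log2+2m\Phi_m. \tag{8}$$

*Conclusion.* By (7) and (8),

$$\limsup_m\Phi_m\le\lim_{\eta\downarrow0}\Psi\le\liminf_m\Phi_m .$$

Thus $\int\max(\lambda,s)\,d\nu_m$ converges for every $s$. These integrals determine a probability measure on the compact interval $[-\infty,\log K]$, so $\nu_m$ converges. Inequality (6) is (8). The bound under a gap follows from $\log(x+\eta^2)-\log x\le\eta^2/\gamma^2$ for $x\ge\gamma^2$. ∎

## IV. Lyapunov spectra from truncated Jacobians

With a perfect fit, the method of COS00 returns the exponents of the product of the $L\times L$ blocks $A_n$. Rescaling changes their index but not their values. The following examples show that these values can be wrong for every $L<N$. The mechanism is the difference between absolute and convective instability [24]: a perturbation may grow and yet leave the window.

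**One-way coupling.** In (2), take $\varepsilon_0=1-\varepsilon$ and $\varepsilon_1=\varepsilon\in(\frac12,1)$ on a ring. Assume ergodicity in time and that $\chi=\mathbb E\log|f'|$ is finite. The $A_n$ are triangular, so all their exponents equal $\chi+\log(1-\varepsilon)$. The determinant of $J(n)$ shows that the true mean exponent is

$$\chi+N^{-1}\log|\varepsilon^N-(\varepsilon-1)^N| .$$

For large $N$ the error approaches $\log[\varepsilon/(1-\varepsilon)]$, whatever the local map.

**An expanding lattice.** Let $x_i^{n+1}=x_i^n+3x_{i+1}^n \pmod 1$ on $\mathbb Z$, with product Lebesgue measure. This measure is invariant because the map is a surjective group endomorphism. The Jacobian is a convolution, so $\nu$ is the law of $\log|1+3e^{ik}|$ for uniform $k$, and $h=\log3$. Every exponent of every truncation is zero. Truncation thus reports no chaos in a uniformly expanding system. This example satisfies all the hypotheses of Theorem 6.

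**Diffusive coupling.** Symmetric coupling does not by itself prevent the failure. Take $\varepsilon_0=1-\varepsilon$ and $\varepsilon_{\pm1}=\varepsilon/2$, with $0<\varepsilon<\frac23$ and $N$ infinite or divisible by 3. Choose distinct $b_0,b_1,b_2\in(0,1)$ and put

$$a_{j+1}=(1-\tfrac32\varepsilon)b_j+\tfrac12\varepsilon(b_0+b_1+b_2),$$

with indices modulo 3. The $a_j$ are distinct. Hence there is a smooth $f$ with $f(a_j)=b_j$, $f'(a_0)=4/\varepsilon$ and $f'(a_1)=f'(a_2)=0$.

Then $x_i^n=a_{i+n}$ is a periodic orbit. A perturbation survives only where $i+n\equiv0$, and at each step it moves one site to the left and doubles. So $h=\frac13\log2$, whereas any product of $L+1$ consecutive blocks $A_n$ is zero.

## V. Lyapunov spectra from rectangular Jacobians

A quasi-diagonal fit on $L+2q$ sites provides $L$ rows, each with $2q+1$ entries. Let $\hat R_n$ be this $L\times(L+2q)$ matrix at time $n$, and let $\hat A_n$ be its central square block. Truncation keeps only $\hat A_n$. We keep all of $\hat R_n$ and iterate

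$$S_n=z^2+\eta^2+\hat R_n\hat R_n^*-z^2\hat A_nS_{n-1}^{-1}\hat A_n^*, \tag{9}$$

omitting the last term when $n=1$. The estimator is

$$\hat\Phi(s)=\frac1{2LT}\sum_{n=1}^T\log\det S_n. \tag{10}$$

We obtain $\hat h$ and $\hat d$ from $\hat\Phi$ by (4). By induction $S_n\ge z^2$, so the inverses always exist. Each value of $s$ costs $O(TL^2(L+q))$ operations.

The columns that truncation discards enter (9) through the non-negative matrix $\hat R_n\hat R_n^*-\hat A_n\hat A_n^*$. In the language of Kalman filtering, perturbations arriving from outside the window are treated as noise instead of being set to zero.

The quality of a fit is measured by the mean row error

$$\delta=\frac1{LT}\sum_{(i,n)\in\Lambda}\Big(\sum_j|\hat J(n)_{ij}-J(n)_{ij}|^2\Big)^{1/2},$$

where entries that are not fitted count as zero.

**Theorem 3.** *Let $L\le N\le\infty$ and $\eta>0$, and let the rows come from any fitting method.*

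*(a) There is a probability measure $\hat\nu$, with distribution function $\hat\Phi'$, such that $\hat\Phi(s)=\int\max(\lambda,s)\,d\hat\nu$.*

*(b) With $\mathcal E=\bar\psi-\Psi(s,\eta)$ and $B$ as in (5),*

$$-\frac\delta{2\eta}\ \le\ \hat\Phi(s)-\Phi(s)-b(s,\eta)-\mathcal E\ \le\ B+\frac\delta{2\eta}. \tag{11}$$

*Proof.* Let $X$ consist of the rows of $M$ in $\Lambda$, and let $\hat X$ be the same matrix with fitted entries. Then $\hat X\hat X^*+\eta^2$ is block tri-diagonal. Its diagonal blocks are $z^2+\eta^2+\hat R_n\hat R_n^*$, and its sub-diagonal blocks are $-z\hat A_n$. The $S_n$ are its successive Schur complements, so

$$2LT\,\hat\Phi=\log\det(\hat X\hat X^*+\eta^2).$$

(a) By the Cauchy–Binet formula, this determinant is a sum of squared minors of $\hat X$, weighted by powers of $\eta^2$.

An entry $z$ joins a row and a column at the same time. A Jacobian entry joins a row to a column one step earlier. In every term of a given minor, the number of Jacobian entries therefore equals the sum of the row times minus the sum of the column times. So each minor is a monomial in $z$.

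The determinant is thus a polynomial in $z^2$ with non-negative coefficients, and it is monic of degree $LT$. Hence $\hat\Phi$ is convex, its slope lies in $[0,1]$, and $\hat\Phi(s)-s\to0$ as $s\to\infty$. This proves (a).

(b) The derivative of $\frac12\log\det(XX^*+\eta^2)$ in a direction $E$ is $\operatorname{tr}[(XX^*+\eta^2)^{-1}XE^*]$. For every $X$ we have $\|(XX^*+\eta^2)^{-1}X\|\le1/2\eta$. The derivative is therefore at most $1/2\eta$ times the sum of the row norms of $E$ in modulus. Integrating from $X$ to $\hat X$ gives

$$|\hat\Phi(s)-\Phi_\Lambda(s,\eta)|\le\delta/2\eta. \tag{12}$$

Now apply Lemma 1. ∎

The term $\mathcal E$ is the ordinary sampling error of a space-time average of one bounded observable. For fixed $\eta$ it has mean zero, so exact Jacobians give $\mathbb E\hat\Phi\ge\Phi$ for every window and every $N$.

The terms $B$ and $\delta/2\eta$ do not involve $N$. By (6), the bias is at most the error of the $m$-step spectrum of the *whole* lattice with *known* dynamics, plus $(\log2)/m$, where $m$ is of order $\log(1/\eta)$.

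The $1/L$ term in $B$ can be removed by comparing two windows. For exact Jacobians let

$$H_L=\lim_{T\to\infty}L\,\mathbb E\Phi_\Lambda(s,\eta).$$

The limit exists because $\mathbb E\log\det Q_\Lambda$ is subadditive in $T$, by Fischer's inequality.

**Proposition 4.** *Let the range be $r\ge1$, with $L+1+2r\le N$. Suppose that $Q\ge\gamma^2>0$, where $\eta=0$ is allowed. Put $G^2=(z+K)^2+\eta^2$ and $\theta=(G-\gamma)/(G+\gamma)$. Then*

$$|H_{L+1}-H_L-\Psi(s,\eta)|\le\frac{4r}{1-\theta}\,\theta^{L/2r}.$$

*In particular, at a gap and with $\eta=0$, the increments approximate $\Phi(s)$ with exponentially small error, uniformly in $N$.*

*Proof.* The spectra of $Q$ and its blocks lie in $[\gamma^2,G^2]$. Parametrise this interval by $x=\frac14(G+\gamma)^2(1+\theta^2+2\theta\cos\phi)$, and use

$$\log(1+\theta^2+2\theta\cos\phi)=-2\sum_{j\ge1}\frac{(-\theta)^j}{j}\cos j\phi .$$

Stopping at $k=\lfloor L/2r\rfloor$ gives a polynomial $p(x)$ of degree at most $k$ with

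$$|p(x)-\log x|\le\epsilon:=\frac{2\theta^{k+1}}{(k+1)(1-\theta)} .$$

The trace of $p(Q_\Lambda)$ is a sum over closed paths with at most $k$ steps, each of spatial length at most $2r$. Such a path has spatial extent $a\le L$. On a ring it can neither wind around nor jump across the complement of the window. It therefore has exactly $L-a$ spatial translates in a window of $L$ sites, and $L+1-a$ in a window of $L+1$ sites.

By stationarity, $\lim_TT^{-1}\mathbb E\operatorname{tr}p(Q_\Lambda)$ increases by exactly $\mathbb E[p(Q)]_{00}$ when $L$ increases by one. Replacing $p$ by the logarithm in $H_{L+1}$, $H_L$ and $\Psi$ costs at most $(L+1)\epsilon$ in total. Finally, $L+1\le2r(k+1)$. ∎

The expanding lattice of section IV has a gap at $s=0$, with $\gamma=1$. There the increments tend exponentially to $\log3$, while truncation gives zero.

## VI. Quasi-diagonal reconstruction of the Jacobian

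We now start from data. The sites $1-q,\dots,L+q$ are observed at times $0,\dots,T$. For $v=(i,n)\in\Lambda$ put $x^v=\sigma^ix^{n-1}$. We know the coordinates $x^v_k$ for $|k|\le q$, and we know $F(x^v)=x_i^n$.

Data cannot determine derivatives across a smooth hypersurface that contains the attractor, so some identifiability condition is needed. We use the following one.

**(ND)** For $\mu$-almost every $x$, the only sequence $g$ satisfying $|g_k|\le w_k$ and

$$\Big|\sum_kg_k(y_k-x_k)\Big|\le\rho(x,y)\qquad\text{for all }y\in\operatorname{supp}\mu$$

is $g=0$.

Condition (ND) holds if $\mu$ has full support, as one sees by varying one coordinate at a time.

It also holds if the range is $r$ and the joint law of $2r+1$ neighbouring sites is absolutely continuous. Almost every pattern is then a Lebesgue density point of the support of that law. For $g\ne0$, however, the inequality confines $y$ to a set of density zero at $x$. This case places no condition on larger blocks, so the full attractor may be singular.

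We replace local least squares by a weighted minimax fit over all the data. Write

$$\xi_k^{vv'}=x^{v'}_k-x^v_k,\qquad D_{vv'}=\sum_{|k|\le q}w_k(\xi_k^{vv'})^2+2t_q .$$

The row of $\hat J$ at $v$ is a vector $(g_k)_{|k|\le q}$ that minimises $c$ subject to

$$|g_k|\le cw_k,\qquad \Big|F(x^{v'})-F(x^v)-\sum_{|k|\le q}g_k\xi_k^{vv'}\Big|\le cD_{vv'}\quad\text{for all }v'\in\Lambda. \tag{13}$$

This is a linear programme. Distant coordinates carry small weights, so there is no need to find neighbours that are close in all $2q+1$ of them.

The fit comes with a computable measure of its uncertainty. Define

$$\mathcal G_v=\Big\{g:\ |g_k|\le w_k,\ \ \Big|\sum_{|k|\le q}g_k\xi_k^{vv'}\Big|\le D_{vv'}\text{ for all }v'\in\Lambda\Big\},$$

$$e=t_q+\frac1{LT}\sum_{v\in\Lambda}\sum_{|k|\le q}\max_{g\in\mathcal G_v}g_k .$$

Each $\mathcal G_v$ contains small multiples of the unit vector at $k=0$, so $e>0$. We take

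$$\eta=\sqrt e. \tag{14}$$

The estimator defined by (9), (10), (13) and (14) depends only on the data and the envelope.

We shall use two ergodic theorems [25]. For an ergodic measure-preserving action of $\mathbb Z^2$, the averages of a bounded function over $\Lambda$ converge almost surely to its mean as $L,T\to\infty$ independently (Dunford and Zygmund). If time translations alone are ergodic, the same holds for integrable functions at fixed $L$ as $T\to\infty$ (Birkhoff).

**Lemma 5.** *We always have $\delta\le2\kappa e$. Under (ND), $e\to0$ almost surely in either of these two limits, provided that $t_q\to0$.*

*Proof.* By (3), the true derivatives $(\partial_kF(x^v))_{|k|\le q}$ satisfy (13) with $c=\kappa$. The unobserved coordinates contribute at most $\kappa t_q$ to the linear term and $\kappa t_q$ to the remainder. The optimal $c$ is therefore at most $\kappa$, and the difference between the fitted and true derivatives lies in $2\kappa\mathcal G_v$. This set is symmetric. Summing over $k$ and adding the omitted entries gives $\delta\le2\kappa e$.

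Next let $y^1,y^2,\dots$ be dense in $\operatorname{supp}\mu$. Let $\mathcal G^p(x)$ be the set of sequences with $|g_k|\le w_k$ and

$$\Big|\sum_kg_k(y^a_k-x_k)\Big|\le\rho(x,y^a)+1/p,\qquad a=1,\dots,p .$$

These sets are compact in the product topology and decrease with $p$. By (ND), their intersection is $\{0\}$ for almost every $x$. Thus

$$u^p(x)=\sum_k\max_{g\in\mathcal G^p(x)}g_k\le W$$

decreases to zero almost everywhere, and $\int u^p\,d\mu\to0$.

Fix $p$. Every neighbourhood of $y^a$ has positive measure, so it eventually contains some $x^{v'}$. Replacing $y^a$ by $x^{v'}$ changes both sides of the constraint by at most $C\sum_kw_k|y^a_k-x^{v'}_k|$, uniformly in $x$ and $g$. (On the circle, read the last modulus as a distance.) Also $D_{vv'}\le\rho(x^v,x^{v'})+2t_q$.

Extending vectors by zero, we eventually have $\mathcal G_v\subset\mathcal G^p(x^v)$ for all $v\in\Lambda$ at once. The ergodic theorem gives $\limsup e\le\int u^p\,d\mu$. Now let $p\to\infty$. ∎

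We can now state the main result.

**Theorem 6.** *Assume the setting of section II and (ND).*

*(a) Let $N=\infty$. Almost surely, as $L,T,q\to\infty$ in any manner, $\hat\Phi\to\Phi$ locally uniformly. Consequently $\hat\nu\to\nu$ weakly on $[-\infty,\infty]$ and $\hat h\to h$. If $h>0$, then also $\hat d\to d$.*

*(b) Let the range be $r$, with $r\le q$ and $2q+1\le N\le\infty$, and let time translations be ergodic. For each fixed $L\le N$, almost surely,*

$$\liminf_{T\to\infty}\hat\Phi(s)\ge\Phi(s)\qquad\text{for all }s.$$

*Proof.* By (12), (14) and Lemma 5,

$$|\hat\Phi-\Phi_\Lambda(s,\eta)|\le\kappa\sqrt e\to0,\qquad\eta\to0 .$$

The functions $\hat\Phi$ and $\Phi$ are 1-Lipschitz, so it suffices to treat each rational $s$. Note that $\Phi_\Lambda$ increases with $\eta$.

(a) *Upper bound.* For fixed $\eta_0>0$, Lemma 1 and the ergodic theorem give $\Phi_\Lambda(s,\eta_0)\to\Psi(s,\eta_0)$. Letting $\eta_0\downarrow0$ along a sequence and using Proposition 2, we obtain $\limsup\hat\Phi\le\Phi$.

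*Lower bound.* Order the rows of $M$ first by time and then by site. Let $a_v^p$ be the logarithm of the distance from row $v$ to the span of the earlier rows within $p$ sites and $p$ time steps of $v$. Let $a_v^\infty$ be the same quantity for all earlier rows.

Row $v$ has the entry $z$ in column $v$, where every earlier row vanishes. Hence

$$s\le a_v^\infty\le a_v^p\le\log(z+K),\qquad a_v^p\downarrow a_v^\infty .$$

A Gram determinant is the product of the squared distances from each row to the span of its predecessors. Therefore

$$\frac1{LT}\sum_{v\in\Lambda}a_v^\infty\ \le\ \Phi_\Lambda(s,0)\ \le\ \frac1{LT}\sum_{v\in\Lambda}a_v^p+Cp\Big(\frac1L+\frac1T\Big).$$

It follows that $\Phi_\Lambda(s,0)\to\mathbb Ea_0^\infty$, almost surely and boundedly. Lemma 1 gives $\mathbb E\Phi_\Lambda(s,\eta_0)\ge\Psi(s,\eta_0)\ge\Phi(s)$ for every $\eta_0>0$, and hence $\mathbb E\Phi_\Lambda(s,0)\ge\Phi(s)$. Thus $\mathbb Ea_0^\infty\ge\Phi(s)$, and $\liminf\hat\Phi\ge\Phi$.

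*Consequences.* Convergence of convex functions implies convergence of their derivatives wherever the limit is differentiable. This gives $\hat\nu\to\nu$. Formula (4) gives $\hat h\to h$ and $\limsup\hat d\le d$.

Suppose that $h>0$, and take $\alpha<d$. The convex function $\varphi(s)=\Phi(s)-(1-\alpha)s$ is positive at $0$, and is at least $(d-\alpha)|s|$ for $s<0$. Choose $s_0<0$ with $\varphi(s_0)>\varphi(0)$. Eventually the estimated function $\hat\varphi$ is positive on $[s_0,0]$ and satisfies $\hat\varphi(s_0)>\hat\varphi(0)$. By convexity it is then positive on all of $(-\infty,0]$, so $\hat d\ge\alpha$.

(b) Let $\psi_v^0$ be the decreasing limit of $\psi_v$ as the regulator tends to zero. It is bounded above, and its mean is $\Phi(s)\ge s$ by Proposition 2. Hence it is integrable. By Lemma 1, $\Phi_\Lambda(s,\eta)$ is at least the average of $\psi_v^0$ over $\Lambda$. Birkhoff's theorem completes the proof. ∎

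## VII. Estimating the Lyapunov spectrum for exponentially decaying coupling

Theorem 6 lets $q$ grow arbitrarily fast, so extra diagonals never destroy consistency. For the CML (2) we can also give a rate, by using the fact that $F$ is a sum of functions of one variable.

Let $w_k=\beta^{|k|}$ with $0<\beta<1$. Suppose that $F=\sum_kf_k(x_k)$, where $|f_k'|$ and the Lipschitz constant of $f_k'$ are at most $\kappa w_k$. We make two statistical assumptions.

**(S1)** For every finite family of continuous functions $h_k$, with Lebesgue means $\bar h_k$,

$$\operatorname{Var}_\mu\sum_kh_k(x_k)\ge c_0\sum_k\int_0^1(h_k-\bar h_k)^2\,dx,\qquad c_0>0 .$$

**(S2)** For every Lipschitz function $\phi$ of at most two sites with $|\phi|\le1$, its average over $T$ time steps has variance at most $C_0(1+\operatorname{Lip}\phi)/T$.

The first excludes approximate additive relations between sites. The second asks for summable time correlations.

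We fit a single function $\hat F=\sum_{|k|\le q}\hat f_k(x_k)$ to the data. It is chosen to minimise $c$ subject to

$$|\hat f_k'|\le cw_k,\qquad\operatorname{Lip}\hat f_k'\le cw_k,\qquad|\hat F(x^v)-F(x^v)|\le ct_q\quad(v\in\Lambda).$$

This is a convex problem, and a minimiser exists by the Arzelà–Ascoli theorem. The rows of $\hat J$ are the derivatives of $\hat F$.

**Theorem 7.** *Assume (S1) and (S2), and let $T\ge2$. For any $q$ with $t_q\le T^{-1/4}$ and $2q+1\le N$, we have $\mathbb E\delta\le CT^{-1/11}$. With $\eta=T^{-1/33}$,*

$$\mathbb E\big|\hat\Phi(s)-\Phi(s)-\mathcal E\big|\le b(s,\eta)+C\Big(T^{-2/33}+\frac{\log^2T}{L}\Big).$$

*Here $C$ also depends on $c_0$ and $C_0$, but not on $q$ or $N$. At a gap, $b(s,\eta)\le T^{-2/33}/2\gamma^2$.*

*Proof.* Let $F_q$ be $F$ with the coordinates $|k|>q$ set to zero. It is feasible with $c=\kappa$. Hence

$$H=\hat F-F_q=\sum_{|k|\le q}h_k(x_k)$$

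satisfies $|H|\le2\kappa t_q$ on the data, and both $|h_k'|$ and $\operatorname{Lip}h_k'$ are at most $2\kappa w_k$. Two integrations by parts give

$$h_k(x)=\bar h_k+\sum_{j\ge1}a_{kj}\cos\pi jx,\qquad|a_{kj}|\le Cw_k/j^2 .$$

Let $Z_{kj,lj'}$ be the difference between the empirical covariance over $\Lambda$ and the true covariance of $\cos\pi jx_k$ and $\cos\pi j'x_l$. By (S2) and the triangle inequality over sites, $\mathbb E|Z_{kj,lj'}|\le C\sqrt{(j+j')/T}$. The empirical and true variances of $H$ differ by at most

$$Z=C\sum_{k,l,j,j'}\frac{w_kw_l}{j^2j'^2}\,|Z_{kj,lj'}|,\qquad\text{where}\quad\mathbb EZ\le CT^{-1/2}.$$

This bound holds for all admissible $H$ at once, so it applies to the fitted one. By (S1),

$$\int_0^1(h_k-\bar h_k)^2\,dx\le\epsilon:=(4\kappa^2t_q^2+Z)/c_0,\qquad\mathbb E\epsilon\le CT^{-1/2}.$$

Put $m_k=\sup|h_k'|\le2\kappa w_k$. On some interval of length $m_k/4\kappa$, the derivative $h_k'$ keeps its sign and has modulus at least $m_k/2$. Therefore

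$$\epsilon\ge\tfrac1{12}(m_k/2)^2(m_k/4\kappa)^3,$$

so that $m_k\le C\epsilon^{1/5}$. Combining the two bounds on $m_k$ gives $m_k\le Cw_k^{1/11}\epsilon^{2/11}$, which is summable in $k$. Hence

$$\delta\le C\epsilon^{2/11}+\kappa t_q .$$

Jensen's inequality gives $\mathbb E\delta\le CT^{-1/11}$. The remaining claims follow from (11), Lemma 1 and Proposition 2. ∎

We have not optimised the exponents. The point is that they do not deteriorate with $q$. For this class the conflict reported in COS00, between including more diagonals and having enough data, disappears.

## VIII. Discussion and generalisations

Truncation turns an open window into a closed system, and so loses every instability that is carried across the boundary. Keeping the boundary columns in (9) repairs this. The resulting estimator is consistent for the entire spectrum of the infinite lattice, and the bound (11) holds on every ring. Our counterexamples do not contradict the numerical results of COS00, which concern different systems or invariant states.

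Three limitations should be stated.

- The bias $b(s,\eta)$ always tends to zero, but we prove a rate for it only at a gap or, through (6), in terms of the convergence of finite-time exponents. It is uniform in $N$ when the gap or that convergence is. We do not claim that the spectra of finite rings always tend to the spectrum of the infinite lattice.
- Condition (ND) is easy to check from properties of the invariant measure, but we have not proved those properties for the logistic lattices of COS00. The same applies to (S1) and (S2).
- The two fits assume noise-free observations of the site variables. Theorem 3 is more general, since it accepts any fit with a bound on $\delta$, including one made from noisy data.

The most natural extension is to partial differential equations, as proposed in COS00. There the matrices in (9) would become operators on the window. The main difficulty is that attractors of dissipative equations are thin in the strongly damped directions, so (ND) would have to be replaced by a condition on the directions that the data can resolve.
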